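\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fM}{\mathfrak{M}}

\title[Exact criteria for sequential approximation]{Exact Criteria for the Sequential Approximation of Types and Keisler Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gannon proved that generically stable types are sequentially approximated, as are Keisler measures in NIP theories which are finitely satisfiable over a countable model. We replace both hypotheses by necessary and sufficient conditions, valid over any model of any countable theory. For measures, the condition is Baire-1 definability together with an integrated form of finite satisfiability. For types, it is a transfinite version of the convergence of Morley sequences, and arbitrarily large countable ordinals are needed. We answer a question of Gannon by constructing, in a supersimple theory, a definable and sequentially approximated type which is not generically stable, and we show that low theories have no such type. Finally, we show that sequential approximability of definable types is $\boldsymbol{\Sigma}^1_2$-complete.
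\end{abstract}

\maketitle

\section{Introduction}

A global type which is finitely satisfiable over a model $M$ is the limit of a net of points of $M$. Likewise, a finitely satisfiable Keisler measure is the limit of a net of averages of such points. Spaces of global types are far from metrizable, so the net cannot always be replaced by a sequence. When it can, the type or measure is called \textit{sequentially approximated over $M$}. Building on a lemma of Simon \cite[Lemma 2.8]{Si15}, Gannon proved the following \cite[Theorems 4.8 and 5.10]{Ga}.

\begin{theorem}\label{thm:gannon}
Let $T$ be a countable theory.
\begin{enumerate}
\item[(T1)] A type which is generically stable over $M$ is sequentially approximated over $M$.
\item[(T2)] If $T$ is NIP and $M$ is countable, then a measure which is finitely satisfiable over $M$ is sequentially approximated over $M$.
\end{enumerate}
\end{theorem}

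The closest later work is due to Khanaki. He strengthened (T1) by showing that it suffices for the type to be finitely satisfiable over a countable model and to have convergent Morley sequences. He also showed that this hypothesis corresponds to approximation with boundedly many alternations for each formula (\cite{KhM}; see \cite{KhG} for continuous logic). In another direction, he reproved (T2) using the Bourgain--Fremlin--Talagrand theorem (see the first footnote of \cite{Ga}). Outside NIP, a \textit{definable} measure is sequentially approximated exactly when it is finitely approximated \cite[Proposition 3.4]{Ga}. This covers the generically stable measures of \cite{CGH26}.

The goal of this paper is to determine exactly which types and measures are sequentially approximated. Let $T$ be any countable theory and $M$ any small model. We prove the following.

\begin{enumerate}
\item[(A)] An $M$-invariant measure $\mu$ is sequentially approximated over $M$ if and only if, for every formula $\varphi(x,y)$, the map $F^\varphi_\mu\colon\tp(b/M)\mapsto\mu(\varphi(x,b))$ is Baire-1 and
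\[
\int_{S_y(M)}F^\varphi_\mu\,d\nu\le\sup_{a\in M^x}\nu(\varphi(a,y))
\]
for every Keisler measure $\nu(y)$ over $M$ (Theorem \ref{thm:A}).
\item[(B)] A type is sequentially approximated over $M$ if and only if it is the limit of an ultrafilter on a countable subset of $M^x$ along which every formula has an ordinal \textit{alternation rank} (Theorem \ref{thm:B}). Khanaki's hypothesis is the case in which all ranks are finite.
\item[(C)] If $T$ is low, finite ranks suffice in (B), so Khanaki's hypothesis is also necessary (Theorem \ref{thm:low}). In general no countable bound on the ranks suffices, even for definable types in supersimple theories (Theorem \ref{thm:ranks}).
\item[(D)] The class of sequentially approximated definable types is $\boldsymbol{\Sigma}^1_2$-complete (Theorem \ref{thm:D}).
\end{enumerate}

Criterion (A) asks for no approximating object at all. It gives a short proof of (T2), and it shows that sequential approximability of a measure does not depend on the base model. One would like a criterion of the same kind for types, without the existential quantifier over ultrafilters in (B). By (D), there is none of complexity $\boldsymbol{\Pi}^1_2$ or lower.

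Gannon asked whether there is a type which is \textit{sad} (sequentially approximated and definable) but not generically stable \cite[Question 4.15]{Ga}. The two halves of (C) answer this: there is none in a low theory, and there is one in a supersimple theory (Example \ref{ex:sad}). Our examples come from a single construction, which realizes a given $F_\sigma$ ideal on $\omega$ by a definable type. They show that, for types, each of the implications
\[
\text{generically stable}\ \Rightarrow\ \text{sad}\ \Rightarrow\ \text{finitely approximated}\ \Rightarrow\ \text{dfs}
\]
is strict already in supersimple theories. Finitely approximated types which are not generically stable were found by Conant and Gannon \cite{CG}, and dfs types which are not finitely approximated by Conant, Gannon and Hanson \cite{CGH}. The examples in \cite{CG} have $\mathrm{TP}_2$, and that paper raises the possibility that simple theories behave like NIP theories in this respect.

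Several of our tools are borrowed from analysis. The separation argument in (A) is that of Odell and Rosenthal \cite{OR}. The proof of (B) is a transfinite form of the alternation argument used in \cite{Si15,KhM}, and the rank is modelled on ordinal indices from Banach space theory (see \cite{AA}). Example \ref{ex:sad} is a first-order version of Schreier's weakly null sequence \cite{Sch}. For (D) we use a theorem of Greb\'ik and Hru\v{s}\'ak \cite{GH}; the corresponding phenomenon for sequences of continuous functions was discovered by Becker \cite{Be}.

Section 2 fixes notation. Section 3 treats measures and proves (A). Section 4 treats types and proves (B) and the first half of (C). Section 5 contains the construction, the examples, and the proof of (D).

\section{Preliminaries}

Throughout, $T$ is a complete theory in a countable, possibly many-sorted, language $\cL$, and $\cU$ is a monster model in which some sort has at least two elements. The letters $M,N$ denote small elementary submodels and $x,y,z$ denote finite tuples of variables. Formulas have no parameters unless we say otherwise.

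We write $\fM_x(M)$ for the space of Keisler measures over $M$, which we identify with the regular Borel probability measures on $S_x(M)$. For a nonempty finite sequence $\bar a$ in $M^x$, $\Av(\bar a)$ is the average of the global Dirac measures at its entries. As in \cite{Ga}, we distinguish a type $p$ from its Dirac measure $\delta_p$. If $\mu\in\fM_x(\cU)$ is $M$-invariant, then $F^\varphi_{\mu,M}\colon S_y(M)\to[0,1]$ sends $\tp(b/M)$ to $\mu(\varphi(x,b))$. We omit $M$ when it is clear. The measure is \textit{definable}, respectively \textit{Borel-definable}, over $M$ if all these maps are continuous, respectively Borel. A sequence $(c_i)_{i\in\omega}$ in $\cU^x$ \textit{converges} if $(\tp(c_i/\cU))_{i\in\omega}$ converges in $S_x(\cU)$.

\begin{definition}
Let $p\in S_x(\cU)$ and $\mu\in\fM_x(\cU)$.
\begin{enumerate}[$(i)$]
\item $p$ is \textbf{sequentially approximated over $M$} if some sequence in $M^x$ converges to $p$.
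\item $\mu$ is \textbf{sequentially approximated over $M$} if there are $\bar a_n\in(M^x)^{<\omega}$ such that $\Av(\bar a_n)(\varphi(x,b))\to\mu(\varphi(x,b))$ for all $\varphi(x,y)$ and $b\in\cU^y$.
\item $\mu$ is \textbf{finitely approximated over $M$} if each $F^\varphi_\mu$ is well defined on $S_y(M)$ and is a uniform limit of maps $F^\varphi_{\Av(\bar a)}$ with $\bar a\in(M^x)^{<\omega}$. We call $p$ finitely approximated if $\delta_p$ is.
\item $p$ is \textbf{generically stable over $M$} if it is $M$-invariant and its Morley sequences over $M$ converge to $p$.
\item $p$ is \textbf{dfs over $M$} if it is definable and finitely satisfiable over $M$, and \textbf{sad over $M$} if it is definable and sequentially approximated over $M$.
\end{enumerate}
When $M$ is omitted, we mean ``over some $M$''.
\end{definition}

\begin{fact}\label{fact:model}
Let $p\in S_x(\cU)$ and $\mu\in\fM_x(\cU)$.
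\begin{enumerate}[$(i)$]
\item $\mu$ is finitely approximated over $M$ if and only if it is definable and sequentially approximated over $M$ \cite[Proposition 3.4]{Ga}.
\item If $p$ is dfs over $M$, its Morley sequences over $M$ are totally indiscernible over $M$ (see \cite[Fact 2.6]{Ga}).
\item Suppose $T$ is NIP and $\mu$ is finitely satisfiable over $M$. For every $\varphi(x,y)$ and $\epsilon>0$ there are global types $p_1,\dots,p_n$, finitely satisfiable over $M$, with $\|F^\varphi_\mu-\frac1n\sum_iF^\varphi_{\delta_{p_i}}\|_\infty<\epsilon$ (\cite[Proposition 7.11]{Sibook}; see \cite[Fact 5.1]{Ga}).
\end{enumerate}
\end{fact}

A real function on a compact Hausdorff space is \textit{Baire-1} if it is the pointwise limit of a sequence of continuous functions. We use the following classical facts (see \cite[Section 24]{Ke}).

\begin{fact}\label{fact:baire}
A uniform limit of Baire-1 functions is Baire-1. If $f$ is Baire-1, then the sets $\{f<t\}$ and $\{f>t\}$ are $\sigma$-compact for all real $t$. On a compact metrizable space the converse also holds.
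\end{fact}

\section{Sequentially approximated measures}

\subsection{The criterion}
We first name the two conditions which appear in (A). For types, the first one was studied by Khanaki (see \cite{KhM}).

\begin{definition}
Let $\mu\in\fM_x(\cU)$ be $M$-invariant.
\begin{enumerate}[$(i)$]
\item $\mu$ is \textbf{Baire-1 definable over $M$} if every $F^\varphi_{\mu,M}$ is Baire-1.
\item $\mu$ is \textbf{finitely satisfiable in measure over $M$} if it is Borel-definable over $M$ and, for every $\varphi(x,y)$ and $\nu\in\fM_y(M)$,
\begin{equation}\label{eq:fsm}
\int_{S_y(M)}F^\varphi_\mu\,d\nu\le\sup_{a\in M^x}\nu(\varphi(a,y)).
\end{equation}
\end{enumerate}
\end{definition}

If $\nu$ ranges only over Dirac measures, \eqref{eq:fsm} says precisely that $\mu$ is finitely satisfiable over $M$. The next lemma extends the inequality to signed measures and to several formulas at once.

\begin{lemma}\label{lem:signed}
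Let $\mu$ be finitely satisfiable in measure over $M$. For $i\le n$, let $\varphi_i(x,y_i)$ be a formula and $\lambda_i$ a finite signed regular Borel measure on $S_{y_i}(M)$. Then
\[
\sum_{i\le n}\int F^{\varphi_i}_\mu\,d\lambda_i\le\sup_{a\in M^x}\sum_{i\le n}\lambda_i(\varphi_i(a,y_i)).
\]
\end{lemma}

\begin{proof}
Replace each pair $(\varphi_i,\lambda_i)$ by the two pairs $(\varphi_i,\lambda_i^+)$ and $(\neg\varphi_i,\lambda_i^-)$. This adds $\sum_i\|\lambda_i^-\|$ to both sides. So we may assume that the $\lambda_i$ are positive and, after scaling, that their masses sum to $1$. We may also assume that the tuples $y_i$ are disjoint.

Fix distinct elements $e,e'\in M$ of the same sort. Let $w=(y_0,\dots,y_n,z,z_0,\dots,z_n)$ and
\[
\theta(x,w):=\bigvee_{i\le n}\big(z=z_i\wedge\varphi_i(x,y_i)\big).
\]
Define a continuous map $\iota_i\colon S_{y_i}(M)\to S_w(M)$ by setting $z=z_i=e$ and, for $j\ne i$, setting $z_j=e'$ and $y_j$ equal to a fixed tuple from $M$. Then $F^\theta_\mu\circ\iota_i=F^{\varphi_i}_\mu$, and the preimage of $\theta(a,w)$ under $\iota_i$ is $\varphi_i(a,y_i)$. The required inequality is therefore \eqref{eq:fsm} for $\theta$ and $\nu=\sum_i(\iota_i)_*\lambda_i$.
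\end{proof}

The implication $(ii)\Rightarrow(i)$ below is a converse to the application of Egorov's theorem in \cite[Section 3.2]{Ga}.

\begin{theorem}\label{thm:A}
For $\mu\in\fM_x(\cU)$ and any small model $M$, the following are equivalent.
\begin{enumerate}[$(i)$]
\item $\mu$ is sequentially approximated over $M$.
\item $\mu$ is Baire-1 definable over $M$, and for all $\varphi(x,y)$, $\nu\in\fM_y(M)$ and $\epsilon>0$ there is $\bar a\in(M^x)^{<\omega}$ with $\int|F^\varphi_\mu-F^\varphi_{\Av(\bar a)}|\,d\nu<\epsilon$.
\item $\mu$ is Baire-1 definable and finitely satisfiable in measure over $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. If $\Av(\bar a_n)\to\mu$, then $\mu$ is $M$-invariant and the continuous maps $F^\varphi_{\Av(\bar a_n)}$ converge pointwise to $F^\varphi_\mu$. Apply the dominated convergence theorem.

$(ii)\Rightarrow(iii)$. The integral $\int F^\varphi_{\Av(\bar a)}\,d\nu$ is an average of numbers $\nu(\varphi(a,y))$ with $a\in M^x$.

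$(iii)\Rightarrow(i)$. Enumerate the formulas as $(\varphi_i(x,y_i))_{i\in\omega}$. Let $Z$ be the topological disjoint union of the spaces $S_{y_i}(M)$, and let $Z_n$ be the compact subspace formed by those with $i\le n$. Let $F\colon Z\to[0,1]$ equal $F^{\varphi_i}_\mu$ on the $i$-th piece. For $a\in M^x$, let $f_a$ equal the characteristic function of $\varphi_i(a,y_i)$ on the $i$-th piece. By Baire-1 definability, there are continuous $g_k\colon Z\to[0,1]$ converging pointwise to $F$.

\textbf{Claim:} For each $n$, the sets $\conv\{f_a:a\in M^x\}$ and $\conv\{g_k:k\ge n\}$, restricted to $Z_n$, are at distance $0$ in the Banach space $C(Z_n)$.

Suppose not. By the Hahn--Banach and Riesz theorems, there are a signed regular Borel measure $\lambda$ on $Z_n$ and $\eta>0$ such that
\[
\sup_{a\in M^x}\int f_a\,d\lambda+\eta\le\int g_k\,d\lambda\qquad\text{for all }k\ge n.
\]
By dominated convergence, the right side tends to $\int F\,d\lambda$. This contradicts Lemma \ref{lem:signed} and proves the claim.

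Rational convex combinations are dense among all convex combinations. So for each $n\ge1$ there are $\bar a_n\in(M^x)^{<\omega}$ and $h_n\in\conv\{g_k:k\ge n\}$ such that the average of the $f_a$ over the entries $a$ of $\bar a_n$ is within $1/n$ of $h_n$ on $Z_n$. Since $g_k\to F$ pointwise, also $h_n\to F$ pointwise. Every point of $Z$ lies in almost all $Z_n$. Hence $F^{\varphi_i}_{\Av(\bar a_n)}\to F^{\varphi_i}_\mu$ pointwise for every $i$, as required.
\end{proof}

Propositions \ref{prop:commute} and \ref{prop:baire2} will show that neither half of $(iii)$ can be replaced by its most natural weakening.

\subsection{Consequences}
As explained in \cite[Section 5]{Ga}, the obstacle to deducing (T2) from Simon's lemma is that an iterated limit need not be a sequential limit. The criterion removes this obstacle when the outer limit is uniform.

\begin{corollary}\label{cor:uniform}
Let $\mu$ be $M$-invariant. Suppose that for all $\varphi(x,y)$ and $\epsilon>0$ there is a measure $\mu'$, sequentially approximated over $M$, with $\|F^\varphi_\mu-F^\varphi_{\mu'}\|_\infty<\epsilon$. Then $\mu$ is sequentially approximated over $M$.
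\end{corollary}

\begin{proof}
Being Baire-1 and satisfying \eqref{eq:fsm} both pass to uniform limits.
\end{proof}

A finite average of sequentially approximated types is a sequentially approximated measure. So (T2) follows from Corollary \ref{cor:uniform}, Fact \ref{fact:model}$(iii)$ and Simon's lemma, which is itself a case of Corollary \ref{cor:finite} below. Neither randomizations nor smooth sequences are needed.

\begin{corollary}\label{cor:base}
A sequentially approximated measure is sequentially approximated over every model over which it is invariant.
\end{corollary}

\begin{proof}
Let $\mu$ be $M$-invariant and sequentially approximated over $N$. We may assume $M\prec N$. Let $\pi\colon S_y(N)\to S_y(M)$ be the restriction map, so that $F^\varphi_{\mu,N}=F^\varphi_{\mu,M}\circ\pi$. By Fact \ref{fact:baire}, the sets $\{F^\varphi_{\mu,M}<t\}$ and $\{F^\varphi_{\mu,M}>t\}$ are images under $\pi$ of $\sigma$-compact sets, so they are $\sigma$-compact.

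We first reduce to countable $M$. For each $\varphi$ and rational $t$, write these two sets as countable unions of compact sets, and separate each compact piece of the first from each compact piece of the second by a formula over $M$. Let $M_0\prec M$ be countable and contain the parameters of all these formulas. If $\mu(\varphi(x,b))<\mu(\varphi(x,b'))$, one of the formulas distinguishes $b$ from $b'$. Thus $\mu$ is $M_0$-invariant, and we may replace $M$ by $M_0$. Now $S_y(M)$ is metrizable, so $\mu$ is Baire-1 definable over $M$ by the first paragraph and Fact \ref{fact:baire}.

It remains to check \eqref{eq:fsm}. Fix $\varphi$ and $\nu\in\fM_y(M)$, and let $s=\sup_{a\in M^x}\nu(\varphi(a,y))$. As in the usual construction of heirs, we find an extension $\nu'\in\fM_y(N)$ of $\nu$ with $\nu'(\varphi(a,y))\le s$ for all $a\in N^x$. By compactness of $\fM_y(N)$, it suffices to meet these requirements for finitely many formulas $\psi_j(y)$ over $M$ and finitely many $a_i\in N^x$. Since $M\prec N$, there are $a_i'\in M^x$ such that a Boolean combination of the $\psi_j(y)$ and $\varphi(a_i,y)$ is consistent exactly when the corresponding combination of the $\psi_j(y)$ and $\varphi(a'_i,y)$ is. Transport $\nu$ along the resulting isomorphism of finite Boolean algebras, and put the mass of each atom on one of its points. This meets the finitely many requirements, so $\nu'$ exists.

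By Theorem \ref{thm:A} over $N$, we have $\int F^\varphi_{\mu,M}\,d\nu=\int F^\varphi_{\mu,N}\,d\nu'\le s$. Now apply Theorem \ref{thm:A} over $M$.
\end{proof}

\section{Sequentially approximated types}

Convexity is not available for types, and we use a rank in its place. If $D$ is an ultrafilter on a set $A\subseteq M^x$, its \textit{limit} is the global type consisting of all $\varphi(x,b)$ such that $\{c\in A:\cU\models\varphi(c,b)\}\in D$. This type is finitely satisfiable over $M$, hence $M$-invariant. We write concatenation of sequences as juxtaposition.

\subsection{Alternation rank}

\begin{definition}
Fix a formula $\varphi(x,y)$. A sequence $(c_0,\dots,c_{n-1})$ in $\cU^x$ is \textbf{alternating} if there is $b\in\cU^y$ such that $\varphi(c_i,b)$ holds exactly for the even $i<n$. Given an ultrafilter $D$ on a countable set $A\subseteq\cU^x$, define subsets $W_\alpha$ of $A^{<\omega}$ as follows.
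\begin{enumerate}[$(i)$]
\item $W_0$ is the set of alternating sequences.
\item $s\in W_{\alpha+1}$ if and only if $\{c\in A:sc\in W_\alpha\}\in D$.
\item $W_\lambda=\bigcap_{\alpha<\lambda}W_\alpha$ for limit $\lambda$.
\end{enumerate}
Since $W_1\subseteq W_0$ and the operation in $(ii)$ is monotone, these sets decrease. They stabilize at a countable stage, with value $W_\infty$. Let $\rk_{D,\varphi}(s)$ be $-1$ if $s\notin W_0$, be $\infty$ if $s\in W_\infty$, and otherwise be the largest $\alpha$ with $s\in W_\alpha$. The \textbf{alternation rank} $\rk(D,\varphi)$ is the rank of the empty sequence.
\end{definition}

The finite values of the rank are determined by Morley sequences.

\begin{lemma}\label{lem:finite}
Let $D$ be an ultrafilter on a countable set $A\subseteq M^x$, with limit $p$, and let $(d_i)_{i\in\omega}$ be a Morley sequence in $p$ over $M$.
\begin{enumerate}[$(i)$]
\item $\rk_{D,\varphi}(s)\ge n$ if and only if $s\,d_{n-1}\cdots d_0$ is alternating.
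\item $(d_i)_{i\in\omega}$ converges if and only if $\rk(D,\varphi)$ is finite for every $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove $(i)$ by induction on $n$; the case $n=0$ is the definition. By the induction hypothesis, $\rk_{D,\varphi}(s)\ge n+1$ if and only if the formula ``$s\,x\,d_{n-1}\cdots d_0$ is alternating'' belongs to $p$. This happens if and only if $d_n$ satisfies it.

By indiscernibility and compactness, there is $b$ for which the truth value of $\varphi(d_i,b)$ is not eventually constant if and only if $d_{n-1}\cdots d_0$ is alternating for every $n$. So $(ii)$ follows from $(i)$.
\end{proof}

\begin{theorem}\label{thm:B}
A type $p\in S_x(\cU)$ is sequentially approximated over $M$ if and only if it is the limit of an ultrafilter $D$ on a countable subset of $M^x$ such that $\rk(D,\varphi)<\infty$ for every formula $\varphi(x,y)$.
\end{theorem}

\begin{proof}
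Suppose $(c_i)_{i\in\omega}$ in $M^x$ converges to $p$. Let $D$ be the image of a nonprincipal ultrafilter on $\omega$ under $i\mapsto c_i$. Its limit is $p$. If $s\in W_\infty$, then $sc\in W_\infty$ for $D$-almost all $c$, so $sc_i\in W_\infty$ for infinitely many $i$. Hence if $\rk(D,\varphi)=\infty$, there are $i_0<i_1<\cdots$ such that every $c_{i_0}\cdots c_{i_n}$ is alternating. By compactness, there is $b$ such that $\varphi(c_{i_n},b)$ holds exactly for even $n$. This contradicts convergence.

Conversely, let $D$ be an ultrafilter on a countable set $A$ as in the statement. Whenever $0\le\rk_{D,\varphi}(s)<\infty$, the set
\[
Y_{\varphi,s}=\{c\in A:\rk_{D,\varphi}(sc)<\rk_{D,\varphi}(s)\}
\]
belongs to $D$, by the definition of the rank.

\textbf{Claim:} If $\varphi(x,b)\in p$, then some $Y_{\varphi,s}$ is contained in $\varphi(\cU,b)$.

Suppose not. Then each $Y_{\varphi,s}$ contains a point satisfying $\neg\varphi(x,b)$. Since it belongs to $D$, it also contains a point satisfying $\varphi(x,b)$. Let $s_0$ be empty, and let $s_{n+1}=s_nc$, where $c\in Y_{\varphi,s_n}$ is chosen so that $\varphi(c,b)$ holds if and only if $n$ is even. Each $s_n$ is alternating, as witnessed by $b$, and the ranks decrease, so the construction continues forever. This gives an infinite decreasing sequence of ordinals, which proves the claim.

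There are only countably many sets $Y_{\varphi,s}$. Enumerate them and choose $c_n$ in the intersection of the first $n$. By the claim, $(c_n)_{n\in\omega}$ converges to $p$.
\end{proof}

The finite rank case is Khanaki's theorem \cite{KhM}, which contains both Simon's lemma and (T1).

\begin{corollary}[Khanaki]\label{cor:finite}
If $p$ is finitely satisfiable over a countable model $M_0\prec M$ and its Morley sequences over $M$ converge, then $p$ is sequentially approximated over $M$.
\end{corollary}

\begin{proof}
By finite satisfiability, $p$ is the limit of an ultrafilter on $M_0^x$. Apply Lemma \ref{lem:finite}$(ii)$ and Theorem \ref{thm:B}.
\end{proof}

\subsection{Low theories}

We call $T$ \textbf{low} if for every formula $\chi(y,z)$ there is $k$ such that, for every indiscernible sequence $(e_j)_{j\in\omega}$, the set $\{\chi(y,e_j):j\in\omega\}$ is consistent whenever $k$ of its members are jointly consistent. The notion comes from Buechler's work on simple theories \cite{Bu}, but we do not assume simplicity. NIP theories are low, because formulas have finite alternation numbers. So are supersimple theories of finite $D$-rank, such as the random graph and pseudofinite fields.

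\begin{theorem}[$T$ is low]\label{thm:low}
Every alternation rank is finite or $\infty$. Consequently, for $p\in S_x(\cU)$:
\begin{enumerate}[$(i)$]
\item $p$ is sequentially approximated over $M$ if and only if it is finitely satisfiable over a countable $M_0\prec M$ and its Morley sequences over $M$ converge.
\item $p$ is sad over $M$ if and only if it is generically stable over $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be an ultrafilter on a countable subset of $M^x$, let $(d_i)_{i\in\omega}$ be a Morley sequence in its limit over $M$, and write $\rk$ for $\rk_{D,\varphi}$. Suppose that some rank is an infinite ordinal, and choose $s$ for which this ordinal is least. For $D$-almost all $c$ we have $\rk(sc)<\rk(s)$, so $\rk(sc)$ is finite. On the other hand, for each $k$ we have $\rk(sc)\ge2k$ for $D$-almost all $c$. Hence there are sequences $t_k$, all of the same length $\ell$, with $2k\le\rk(t_k)<\omega$.

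Let $\chi(y;z_0,\dots,z_{\ell+1})$ say that $\varphi(z_i,y)$ holds exactly for the even $i\le\ell+1$. For fixed $k$, the tuples $e_j=(t_k,d_{2j+1},d_{2j})$ form an indiscernible sequence. By Lemma \ref{lem:finite}$(i)$, the set $\{\chi(y,e_j):j<m\}$ is consistent if and only if $\rk(t_k)\ge2m$. So it is consistent for $m=k$ and inconsistent for large $m$. As $k$ was arbitrary, this contradicts lowness.

Statement $(i)$ now follows from Theorem \ref{thm:B}, Lemma \ref{lem:finite}$(ii)$ and Corollary \ref{cor:finite}.

For $(ii)$, generically stable types are definable, so they are sad by (T1). Conversely, let $p$ be sad over $M$, let $(d_i)_{i\in\omega}$ be a Morley sequence in $p$ over $M$, and let $\varphi(x,b)\in p$. Take a Morley sequence $(d'_i)_{i\in\omega}$ in $p$ over $Mb(d_i)_{i\in\omega}$. By Fact \ref{fact:model}$(ii)$, the sequence $d_0,d_0',d_1,d_1',\dots$ is a Morley sequence in $p$ over $M$, so it converges by $(i)$. Every $d_i'$ satisfies $\varphi(x,b)$, and hence so does almost every $d_i$.
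\end{proof}

\section{A family of supersimple theories}

We identify subsets of $\omega$ with points of $2^\omega$, and $n$ with $\{0,\dots,n-1\}$. Fix a nonempty, closed, nowhere dense set $K\subseteq2^\omega$. We build a bipartite graph with named vertices $a_i$, in which the set of named neighbours of a vertex either belongs to $K$ or is finite. A vertex whose named neighbours leave $K$ at stage $n$ is allowed only $n$ neighbours in a certain set $A_n$, and the graph is otherwise random. The sets $A_n$ shrink, which prevents any one formula from detecting the restriction for all $n$.

\subsection{The construction}

Let $K|n=\{X\cap n:X\in K\}$. An \textbf{exit} is a pair $(n,u)$ with $n\ge1$ and $u\subseteq n$ such that $u\notin K|n$ and $u\cap(n-1)\in K|(n-1)$. If $X\in K$, then no $(n,X\cap n)$ is an exit. If $X\notin K$, then exactly one is.

The language has two sorts $P$ and $Q$, a relation $R\subseteq P\times Q$, constants $a_i$ and unary predicates $A_i$ in the sort $P$ for $i\in\omega$, and functions $f_{n,j}\colon Q\to P$ for $j<n<\omega$. We call $c$ and $b$ \textit{adjacent} if $R(c,b)$ holds. An element of $P$ is \textit{unnamed} if it differs from every $a_i$. The \textbf{trace} of $b\in Q$ is $\tr(b)=\{i:R(a_i,b)\}$. We say that $b$ has \textbf{kind $n$} if $(n,\tr(b)\cap n)$ is an exit, which is a quantifier-free condition. It has kind $\infty$ if $\tr(b)\in K$.

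Let $T_K^0$ be the following universal theory.
\begin{enumerate}
\item[(U1)] $P=A_0\supseteq A_1\supseteq\cdots$, and $a_i\in A_i\setminus A_{i+1}$.
\item[(U2)] If $y$ does not have kind $n$, then $f_{n,j}(y)=a_0$ for all $j<n$.
\item[(U3)] If $y$ has kind $n$ and $x\in A_n$, then $R(x,y)\leftrightarrow\bigvee_{j<n}x=f_{n,j}(y)$.
\end{enumerate}
Let $T_K$ be $T^0_K$ together with the following axiom schemes.
\begin{enumerate}
\item[(E1)] Let $m\in\omega$, and let $Y,Y'\subseteq Q$ be finite and disjoint, with no element of $Y$ of kind at most $m$. Then infinitely many $x\in A_m\setminus A_{m+1}$ are adjacent to all of $Y$ and none of $Y'$.
\item[(E2)] Let $(n,u)$ be an exit, let $c_0,\dots,c_{n-1}\in P$, and let $X,X'$ be disjoint finite subsets of $P\setminus(A_n\cup\{a_i:i<n\})$. Then infinitely many $y$ satisfy $\tr(y)\cap n=u$ and $f_{n,j}(y)=c_j$ for $j<n$, and are adjacent to all of $X$ and none of $X'$.
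\end{enumerate}
We write $\langle C\rangle$ for the substructure generated by $C$. The sort $Q$ may be empty in a substructure.

\begin{proposition}\label{prop:QE}
Every model of $T^0_K$ extends to a model of $T_K$. The theory $T_K$ is complete and has quantifier elimination.
\end{proposition}

\begin{proof}
Given a model of $T^0_K$, we can add a new witness for any instance of (E1) or (E2). For (E1), add a point of $A_m\setminus A_{m+1}$ whose set of neighbours is $Y$. Traces do not change, and (U3) survives because no element of $Y$ has kind at most $m$. For (E2), add a point $b$ with $f_{n,j}(b)=c_j$, with all other function values equal to $a_0$, and with set of neighbours
\[
\{a_i:i\in u\}\cup X\cup(\{c_j:j<n\}\cap A_n).
\]
Then $\tr(b)\cap n=u$, so $b$ has kind $n$, and (U2) and (U3) hold. A union of chains now gives a model of $T_K$. In particular $T_K$ is consistent, since the constants alone form a model of $T^0_K$.

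For quantifier elimination, let $N_1,N_2\models T_K$ have a common substructure $C$, with $N_2$ being $|N_1|^+$-saturated, and let $e\in N_1\setminus C$. It suffices to embed $\langle Ce\rangle$ in $N_2$ over $C$.

\textbf{Case 1:} $e\in P$. Then $\langle Ce\rangle=C\cup\{e\}$. If $e\in A_n$, then by (U3) it is not adjacent to any $b\in C$ of kind $n$, because the values $f_{n,j}(b)$ lie in $C$. So every finite part of the quantifier-free type of $e$ over $C$ is realized in $N_2$ by (E1). Here we take $m$ with $e\in A_m\setminus A_{m+1}$ if there is one, and $m$ large otherwise. We conclude by saturation.

\textbf{Case 2:} $e\in Q$. Only finitely many values $f_{n,j}(e)$ differ from $a_0$. By Case 1 we may assume that they lie in $C$, so that $\langle Ce\rangle=C\cup\{e\}$.

Suppose $e$ has finite kind $n$. By (U2) and (U3), its quantifier-free type over $C$ is determined by $e\notin C$, the set $\tr(e)\cap n$, the values $f_{n,j}(e)$, and its adjacency to the points of $P(C)\setminus(A_n\cup\{a_i:i<n\})$. By (E2) and saturation, this type is realized in $N_2$.

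Suppose $e$ has kind $\infty$. Any finite part of its quantifier-free type over $C$ follows from finitely many inequations $y\ne b$ together with the following conditions, for some large $m$:
\begin{itemize}
\item $\tr(y)\cap m=\tr(e)\cap m$, which forces $f_{n,j}(y)=a_0$ for $n\le m$;
\item $y$ is adjacent to all of $X$ and none of $X'$, where $X,X'$ are disjoint finite sets of unnamed points and $|X|\le m$.
\end{itemize}
Since $K$ is closed and nowhere dense, there is an exit $(n,u)$ with $n>m$ and $u\cap m=\tr(e)\cap m$. Let $c_0,\dots,c_{n-1}$ list $X\cap A_n$, padded with $a_0$. Apply (E2) to these data and the sets $X\setminus A_n$ and $X'\setminus A_n$. By (U3), the infinitely many resulting points satisfy the conditions above. We again conclude by saturation.

Finally, the constants form the same substructure in every model, so $T_K$ is complete.
\end{proof}

From now on $\cU\models T_K$. By Proposition \ref{prop:QE}, any small model of $T^0_K$ extending a substructure $C$ of $\cU$ embeds in $\cU$ over $C$.

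\begin{proposition}\label{prop:simple}
$T_K$ is supersimple.
\end{proposition}

\begin{proof}
By the Kim--Pillay theorem \cite[Theorem 4.2]{KP}, a theory is simple if it has an invariant independence relation satisfying symmetry, transitivity, finite character, local character, extension, and the independence theorem over models. Moreover, the relation is then non-forking.

Call $B$ and $B'$ independent over $C$ if $\langle B\rangle\cap\langle B'\rangle\subseteq\langle C\rangle$. All functions are unary, so $\langle BB'\rangle=\langle B\rangle\cup\langle B'\rangle$. Invariance, symmetry, transitivity and finite character are immediate. If $B$ is finite, then $\langle B\rangle\setminus\langle\emptyset\rangle$ is finite, so $B$ is independent from any $B'$ over a finite subset of $B'$. This gives local character, and it gives supersimplicity once the other two axioms are checked.

Consider finitely many models of $T^0_K$ such that the intersection of any two is a common substructure. Their union, with no further edges, contains each of them as a substructure. It is a model of $T^0_K$, because if either side of the equivalence in (U3) holds of a pair, then that pair lies in one of the given models. For extension, apply this to $\langle CB'\rangle$ and a copy of $\langle CB\rangle$ meeting it in $\langle C\rangle$.

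For the independence theorem, let $B_1,B_2$ be substructures with $B_1\cap B_2=M$, and let $c_1\equiv_Mc_2$ with $\langle Mc_i\rangle\cap B_i=M$. Take a copy $E=\langle Mc\rangle$ of $\langle Mc_1\rangle\cong\langle Mc_2\rangle$ which meets $B_1\cup B_2$ in $M$. Give $E\cup B_i$ the structure of $\langle B_ic_i\rangle$. The union of $E\cup B_1$, $E\cup B_2$ and the substructure $B_1\cup B_2$ of $\cU$ is a model of $T^0_K$, so it embeds in $\cU$ over $B_1\cup B_2$. By quantifier elimination, the image of $c$ realizes $\tp(c_1/B_1)\cup\tp(c_2/B_2)$. It is independent from $B_1B_2$ over $M$.
\end{proof}

\begin{lemma}\label{lem:trace}
Every trace in $\cU$ belongs to $K$ or is finite. Conversely, if $X\in K$ and $C\subseteq P(\cU)$ is a small set of unnamed points, then some $b\in Q(\cU)$ has trace $X$ and is adjacent to all of $C$.
\end{lemma}

\begin{proof}
If $b$ has kind $n$, then by (U1) and (U3) its trace contains at most $n$ numbers $i\ge n$. For the converse, add to $\langle C\rangle$ a point with the required neighbours and with all function values equal to $a_0$. The result is a model of $T^0_K$.
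\end{proof}

Let $p_K(x)$ be the global type in the sort $P$ determined by
\[
\{A_n(x):n\in\omega\}\cup\{x\ne c:c\in P(\cU)\}\cup\{\neg R(x,b):b\in Q(\cU)\}.
\]
This set is consistent by (E1) and determines a complete type by quantifier elimination. The type is $\emptyset$-definable: to define it on a quantifier-free formula, replace each atomic subformula involving $x$ by its truth value in $p_K$, which does not depend on the parameters.

Let $\cI_K$ be the ideal on $\omega$ generated by $K$ and the finite sets. We call a nonempty closed set $K$ \textbf{proper} if $\omega\notin\cI_K$. A proper $K$ is nowhere dense, since every nonempty open subset of $2^\omega$ contains a cofinite set.

\begin{theorem}\label{thm:dictionary}
Let $K$ be proper.
\begin{enumerate}[$(i)$]
\item If $\psi(x)\in p_K$, then $\{i:\cU\models\neg\psi(a_i)\}\in\cI_K$.
\item $p_K$ is dfs over every model and is not generically stable.
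\item $p_K$ is sequentially approximated if and only if some infinite $Y\subseteq\omega$ has finite intersection with every member of $K$. In that case $(a_i)_{i\in Y}$ converges to $p_K$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $(i)$, the formula $\psi$ follows from finitely many of the formulas displayed above. Each of those fails at $a_i$ only for $i$ in a finite set or in a trace. Now use Lemma \ref{lem:trace}.

By $(i)$ and properness, every formula of $p_K$ is satisfied by some $a_i$, so $p_K$ is dfs over every model. A Morley sequence in $p_K$ consists of unnamed points. By Lemma \ref{lem:trace}, some $b$ is adjacent to all of them, whereas $\neg R(x,b)\in p_K$. This proves $(ii)$.

If $Y$ is as in $(iii)$, then it has finite intersection with every member of $\cI_K$, so $(a_i)_{i\in Y}$ converges to $p_K$ by $(i)$. Conversely, suppose $(c_k)_{k\in\omega}$ converges to $p_K$. Some $b$ is adjacent to all the unnamed $c_k$, so $c_k$ is named for almost all $k$. Since $p_K$ is not realized, the set $Y$ of those $i$ for which $a_i$ occurs in the sequence is infinite. Every $X\in K$ is the trace of some $b$, and $R(c_k,b)$ fails for almost all $k$. Hence $X\cap Y$ is finite.
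\end{proof}

\subsection{Examples and non-examples}

The smallest choice of $K$ already answers \cite[Question 4.15]{Ga}.

\begin{example}\label{ex:sad}
Let $K=\{\emptyset\}$. By Theorem \ref{thm:dictionary}, the sequence $(a_i)_{i\in\omega}$ converges to $p_K$. Thus $p_K$ is sad over every model of the supersimple theory $T_K$, and it is not generically stable.
\end{example}

Larger families of finite sets show that Theorem \ref{thm:B} needs arbitrarily large countable ranks.

\begin{theorem}\label{thm:ranks}
For every $\alpha<\omega_1$ there is a proper $K$ such that $p_K$ is sad, but $\rk(D,R)\ge\alpha$ for every ultrafilter $D$ on a countable set with limit $p_K$.
\end{theorem}

\begin{proof}
For $0<\beta\le\alpha$, fix a nondecreasing sequence $(\beta[i])_{i\in\omega}$ of ordinals with $\sup_i(\beta[i]+1)=\beta$. Leave $0[i]$ undefined. Call a set $F=\{i_0<i_1<\cdots\}$ \textit{admissible} if all the ordinals $\alpha[i_0]$, $\alpha[i_0][i_1],\dots$ are defined. These ordinals decrease, so admissible sets are finite. Let $\alpha[F]$ be the last of them, with $\alpha[\emptyset]=\alpha$.

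A failure of admissibility is witnessed by a finite initial segment, so the admissible sets form a compact family. Hence the family $K$ of all subsets of admissible sets is compact as well. It consists of finite sets, so $K$ is proper and $p_K$ is sad by Theorem \ref{thm:dictionary}.

Let $D$ have limit $p_K$. By Lemma \ref{lem:trace}, $D$ concentrates on the named points, and it is nonprincipal because $p_K$ is not realized. Let $J$ be the set of $i$ such that $a_i$ lies in the underlying set of $D$. For admissible $F\subseteq J$, let $s_F$ list $(a_i)_{i\in F}$ in increasing order of $i$. We show that $\rk_{D,R}(s_F)\ge\alpha[F]$, by induction on $\beta=\alpha[F]$. Every subset of $F$ is a trace, so $s_F$ is alternating. If $\gamma<\beta$, then for all large $i\in J$ the set $F\cup\{i\}$ is admissible and $\rk_{D,R}(s_Fa_i)\ge\beta[i]\ge\gamma$. Hence $\rk_{D,R}(s_F)\ge\gamma+1$, which completes the induction. Now take $F=\emptyset$.
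\end{proof}

\begin{example}\label{ex:sum}
Let $K_{\mathrm{sum}}=\{X:\sum_{i\in X}\frac1{i+1}\le1\}$, and let $p=p_{K_{\mathrm{sum}}}$. Every member of $\cI_{K_{\mathrm{sum}}}$ has density zero. So $K_{\mathrm{sum}}$ is proper, and $\Av(a_0,\dots,a_n)\to\delta_p$ by Theorem \ref{thm:dictionary}$(i)$. By Fact \ref{fact:model}$(i)$, $p$ is finitely approximated. However, every infinite set has an infinite subset in $K_{\mathrm{sum}}$, so $p$ is not sequentially approximated.
\end{example}

We turn to the sharpness of Theorem \ref{thm:A}. Sequentially approximated measures commute with definable measures under the Morley product \cite[Proposition 3.7]{Ga}. One might hope that this property, together with finite satisfiability, could replace \eqref{eq:fsm}. It cannot. The example uses a variant of Solecki's ideal \cite{So}; a similar use of Lebesgue measure appears in \cite{CGH}.

\begin{proposition}\label{prop:commute}
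There is a proper $K$ such that $\delta_{p_K}$ commutes with every definable measure but is not sequentially approximated. In particular, $p_K$ is dfs but not finitely approximated.
\end{proposition}

\begin{proof}
Let $(V_i)_{i\in\omega}$ enumerate the clopen subsets of $2^\omega$ of Lebesgue measure $1/4$. For $z\in2^\omega$ let $X_z=\{i:z\in V_i\}$, and let $K=\{X_z:z\in2^\omega\}$. This set is closed, since $z\mapsto X_z$ is continuous. Any finite subset of $2^\omega$ is avoided by two disjoint clopen sets of measure $3/8$, each of which contains infinitely many $V_i$. Therefore:
\begin{itemize}
\item[$(\dagger)$] for every $X\in\cI_K$ there are arbitrarily large $i,j\notin X$ with $V_i\cap V_j=\emptyset$.
\end{itemize}
In particular $K$ is proper. Write $p=p_K$.

Suppose $\Av(\bar c_k)\to\delta_p$. Choose $b_z$ with trace $X_z$, adjacent to all unnamed entries of all the $\bar c_k$. The continuous functions $z\mapsto\Av(\bar c_k)(R(x,b_z))$ have integral at least $1/4$ and tend to $0$ pointwise. This contradicts dominated convergence.

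Now let $\nu(\bar y)$ be definable over $N$, and let $\varphi(x,\bar y)$ be a quantifier-free formula over $N$. Let $\psi(\bar y)$ be the $\varphi$-definition of $p$, and let $d\models p|_N$. The two Morley products give $\varphi$ the measures $\nu(\psi(\bar y))$ and $\nu(\varphi(d,\bar y))$. The formulas $\psi(\bar y)$ and $\varphi(d,\bar y)$ agree outside finitely many sets of the form $t(\bar y)=d$, with $t$ a term, or $R(d,y)$, with $y$ a variable from $\bar y$. A set of the first form is null, because it has infinitely many disjoint conjugates over $N$. It remains to show that $r=\nu(R(d,y))$ is $0$.

By quantifier elimination, all pairs $(d,d')$ of distinct realizations of $p|_N$ have the same type over $N$. Let $h=\nu(R(d,y)\wedge R(d',y))$ for such a pair. The Cauchy--Schwarz inequality, applied to the sum of the characteristic functions of $k$ distinct conjugates of $R(d,y)$, gives $(kr)^2\le kr+k(k-1)h$. Hence $r^2\le h$.

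Suppose $h>0$. By definability and compactness, there is $\theta(x)\in p|_N$ such that $\nu(R(c,y)\wedge R(c',y))>h/2$ for all distinct $c,c'$ satisfying $\theta$. By $(\dagger)$ and Theorem \ref{thm:dictionary}$(i)$, there are $i_l,j_l\to\infty$ such that $a_{i_l}$ and $a_{j_l}$ satisfy $\theta$ and $V_{i_l}\cap V_{j_l}=\emptyset$. No member of $K$ contains both $i_l$ and $j_l$, and all other traces are finite. So each type over $N$ contains $R(a_{i_l},y)\wedge R(a_{j_l},y)$ for only finitely many $l$. By dominated convergence, the measures of these formulas tend to $0$, a contradiction. Thus $h=r=0$.
\end{proof}

Nor can Baire-1 be weakened to Borel in Theorem \ref{thm:A}. The same example shows that uniformity is needed in Corollary \ref{cor:uniform}.

\begin{proposition}\label{prop:baire2}
In some $T_K$ there is a type $q$, the limit of a sequence of sequentially approximated types, such that $\delta_q$ is finitely satisfiable in measure over every model but is not sequentially approximated.
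\end{proposition}

\begin{proof}
Identify $\omega$ with the set of pairs $(n,m)$ with $n<m$. For $z\in2^\omega$, let $X_z$ be the set of $(n,m)$ such that $z$ vanishes on $[n,m)$. The map $z\mapsto X_z$ is continuous and injective. Its image $K$ is closed. It is nowhere dense because, for every $n$, a member containing $(n,n+2)$ also contains $(n,n+1)$.

By quantifier elimination and Lemma \ref{lem:trace}, the limits $q_n=\lim_m\tp(a_{(n,m)}/\cU)$ and $q=\lim_nq_n$ exist. Indeed, $R(x,b)\in q_n$ exactly when $\tr(b)=X_z$ for some $z$ vanishing on $[n,\infty)$. So $R(x,b)\in q$ exactly when $\tr(b)=X_z$ for some eventually zero $z$.

Fix a model $M$. Each $\delta_{q_n}$ satisfies \eqref{eq:fsm} by Theorem \ref{thm:A}. Hence $\delta_q$ is Borel-definable and, by dominated convergence, satisfies \eqref{eq:fsm}. Suppose $F^R_{\delta_q}$ were Baire-1. Then $\{F^R_{\delta_q}<1/2\}$ would be $\sigma$-compact, and so would its image under the continuous trace map $S_y(M)\to2^\omega$. Pulling back along $z\mapsto X_z$, the set of $z$ which are not eventually zero would be $F_\sigma$. This contradicts the Baire category theorem.
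\end{proof}

\subsection{Complexity}

In a fixed countable language, code a pair $(T,p)$, with $T$ complete and $p(x)$ a $\emptyset$-definable global type, by $T$ and the set of pairs $(\varphi(x,y),\psi(y))$ such that $\psi$ is a $\varphi$-definition of $p$. Codes are points of a Cantor space. By Fact \ref{fact:model}$(i)$, sequential approximability of $\delta_p$ is a Borel condition on the code. For $p$ itself, the situation is as complicated as it can be.

\begin{fact}[{\cite[Proposition 3 and its proof]{GH}}]\label{fact:tall}
Call a closed set $K\subseteq2^\omega$ tall if every infinite subset of $\omega$ has infinite intersection with some member of $K$. The tall sets form a $\boldsymbol{\Pi}^1_2$-complete subset of the hyperspace of closed subsets of $2^\omega$.
\end{fact}

\begin{theorem}\label{thm:D}
In the language of this section, the set of codes of pairs $(T,p)$ with $p$ sequentially approximated is $\boldsymbol{\Sigma}^1_2$-complete. No $\boldsymbol{\Pi}^1_2$ condition on codes characterizes sequential approximability, even among dfs types in supersimple theories.
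\end{theorem}

\begin{proof}
The type $p$ is sequentially approximated if and only if there are a countable model $M$ and a sequence $(c_i)_{i\in\omega}$ in $M^x$ with the following property: for every $(\varphi,\psi)$ in the code and every $q\in S_y(M)$, the formula $\varphi(c_i,y)\leftrightarrow\psi(y)$ lies in $q$ for almost all $i$. This condition is $\boldsymbol{\Sigma}^1_2$.

Given any closed $K\subseteq2^\omega$, let
\[
K^+=\big\{X:\{i:2i\in X\}\in K\cup\{\emptyset\}\text{ and }\{i:2i+1\in X\}\in K_{\mathrm{sum}}\big\}.
\]
By Example \ref{ex:sum}, $K_{\mathrm{sum}}$ is proper and tall. Hence $K^+$ is proper, and it is tall if and only if $K$ is. By Proposition \ref{prop:simple} and Theorem \ref{thm:dictionary}, $p_{K^+}$ is a dfs type in a supersimple theory, and it is sequentially approximated if and only if $K$ is not tall.

The code of $(T_{K^+},p_{K^+})$ depends continuously on $K$. Indeed, by completeness and quantifier elimination, each entry of the code is decided by finitely many axioms of $T_{K^+}$, and each axiom depends on only finitely many of the sets $K|n$. The theorem now follows from Fact \ref{fact:tall}.
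\end{proof}

\end{document}
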